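\documentclass[aps,pra,twocolumn,groupedaddress,10pt]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\bea{\begin{eqnarray}} \def\eea{\end{eqnarray}}
\def\nn{\nonumber}
\def\Tr{\mathop{\rm Tr}}
\def\cA{\mathcal{A}} \def\cF{\mathcal{F}} \def\cM{\mathcal{M}}
\def\cD{\mathcal{D}} \def\cK{\mathcal{K}} \def\cG{\mathcal{G}}
\def\cX{\mathcal{X}} \def\Z{\mathbb{Z}}

\begin{document}
\title{Completeness and Quantized Transport of Inter-level Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The inter-level character $\Theta$ combines the Berry curvatures of two
levels with the quantum geometric potential, and is known to be quantized.
We prove that these characters form a complete set of invariants for loops
of Hamiltonians whose inter-level couplings never vanish.
For $N$ non-degenerate levels the loops are classified by
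$\Z^{(N-1)(N-2)/2}\oplus\Z_N$.
For levels whose degeneracies differ by $r$, a character is constructed in
$2r+2$ dimensions, where it is the only obstruction to keeping the coupling
at full rank.
For equal degeneracies $\Theta$ is also an observable: a cycle containing
weak chirped pulses pumps $\Theta$ particles along a chain, with an error
that decays faster than any power of the duration.
Finally, we bound the boundary term of $\Theta$ by the hopping range,
independently of the energy gaps.
The bound is optimal for two bands, and optimal up to a factor of six for
any number of bands.
\end{abstract}

\maketitle

\paragraph*{Introduction.---}
The geometry of eigenstates governs much of the physics of slowly driven
systems, from the Berry phase and its non-Abelian form
\cite{berry,wilczek} to the electric polarization \cite{king}.
Among the resulting invariants, the Chern number is useful for three reasons.
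It is an integer, it decides whether two bands over a closed surface are
topologically equivalent, and it is measured by a pump \cite{thouless}.

Xu, Wu and Wu \cite{xu} introduced an invariant $\Theta$ that belongs to a
pair of levels and to a surface with boundary.
It has the form of the Gauss-Bonnet formula, with the quantum geometric
potential \cite{qgp} as the boundary term.
They showed that it is quantized when the two levels have the same
degeneracy, and speculated that it could be related to quantized observables.
Fernando and Cao used $\Theta$ as a valley index and extracted band-resolved
charges from it \cite{fernando}.
Wang and Chang \cite{wang} identified the geometric potential with the shift
vector of nonlinear optics \cite{sipe}, whose zone average is a polarization
difference plus a winding number \cite{fregoso}.
Alexandradinata introduced invariants protected by a non-vanishing transition
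dipole, and showed that reflection symmetry can quantize the averaged shift
\cite{alex}.
Zeros of inter-band matrix elements are counted by differences of Chern
numbers \cite{mera,hwang}, and they enter the shift current
\cite{zhu,castro}.
In that current, however, the shift vector is weighted by a transition rate,
so the integer is not read off directly.
To our knowledge, the second and third properties of the Chern number have
not been established for $\Theta$.

In this article we establish both.
We show that the characters of different pairs are independent, and that
together they classify loops with non-vanishing couplings (Theorems 1 and 3).
The classification covers arbitrary degeneracies, for which we construct the
appropriate character (Theorem 2).
We then prove that $\Theta$ is a pumped charge, with no symmetry assumed
(Theorem 4), and determine how far it can deviate from the Berry flux at a
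given hopping range (Theorem 5).
The topological tools are classical, namely the Thom-Porteous formula
\cite{porteous,harvey} and Gromov's convex integration \cite{gromov,em}.

\paragraph*{Gauge invariant and regular loops ---}
Let $H=\sum_{m=1}^N E_mP_m$ be a smooth family of Hermitian matrices on a
compact oriented manifold $\cM$, with $N\ge2$ distinct energies $E_m$ of
constant degeneracies $L_m$.
All deformations below keep the levels distinct and the $L_m$ fixed.
Let the columns of $\phi_m$ be an orthonormal basis of level $m$.
The Berry connection and curvature are $\cA_m=i\phi_m^\dag d\phi_m$ and
$\cF_m=d\cA_m-i\cA_m\wedge\cA_m$.
The parameters move with a velocity field $v$, and a dot denotes the
derivative along $v$.
The transition matrix is
\be
T_{mn}=\phi_m^\dag\dot\phi_n=\frac{\phi_m^\dag\dot H\phi_n}{E_n-E_m},
\qquad m\neq n .
\label{eq:T}
\ee
We call the pair $(m,n)$ \emph{regular} where $T_{mn}$ has the full rank
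$\min(L_m,L_n)$, and call the other points \emph{dark}.
A loop is parameterized by an angle $k$, with $v=\partial_k$.

Suppose that $L_m=L_n=L$, and that $\cM$ is a surface bounded by loops on
which the pair is regular.
The geometric potential and the character are
\bea
\Delta_{mn}&=&\Tr\cA_n(v)-\Tr\cA_m(v)+\partial_k\arg\det T_{mn},\nn\\
2\pi\Theta_{mn}&=&\int_\cM(\Tr\cF_n-\Tr\cF_m)
-\int_{\partial\cM}\!\Delta_{mn}dk .
\label{eq:theta}
\eea
These are the quantities of Ref.~\cite{xu} multiplied by $L$.
Both are gauge invariant and antisymmetric in $m,n$.
If $\cM$ is connected and has a boundary, the frames can be chosen smooth on
all of $\cM$.
Stokes' theorem then gives
\be
\Theta_{mn}=-W[\det T_{mn}],
\label{eq:wind}
\ee
where $W$ is the winding number along $\partial\cM$.

\paragraph*{Complete characters in non-degenerate systems ---}
We first take all $L_m=1$.
A loop is called regular if every pair is regular along it.
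Two regular loops are \emph{equivalent} if one can be deformed into the other
through regular loops.
Every loop bounds a disc of Hamiltonians.
Changing the disc changes $\Theta_{mn}$ by $C_n-C_m$, where the $C_m$ are the
Chern numbers on the sphere made of the two discs.
Since $\sum_mC_m=0$, the combinations
\bea
w_{lm}&=&\Theta_{1l}+\Theta_{lm}+\Theta_{m1},\qquad 1<l<m\le N,\nn\\
\kappa&=&\sum_{m=2}^N\Theta_{m1}\pmod N
\label{eq:wk}
\eea
depend on the loop alone.

\emph{Theorem 1. Two regular loops of non-degenerate $N$-level Hamiltonians
are equivalent if and only if they have the same $w_{lm}$ and the same
$\kappa$.
Every value in $\Z^{(N-1)(N-2)/2}\oplus\Z_N$ occurs.}

The proof is in Appendix B.
For $N=2$ the statement is Smale's $\Z_2$ classification of regular curves on
the sphere \cite{smale}, which extends the Whitney-Graustein theorem
\cite{whitney}.

As an example, take a non-degenerate diagonal $H_0$, the projector $\Pi$ on
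$(1,\dots,1)^T/\sqrt N$, and the loops
\be
H^{(j)}(k)=e^{-ijk\Pi}H_0\,e^{ijk\Pi},\qquad j=1,2,\dots
\ee
In the frame formed by the columns of $e^{-ijk\Pi}$, all couplings equal
$-ij/N$.
Multiplying $\phi_1$ by $e^{ijk}$ makes this frame contractible in $U(N)$, so
that it extends over a disc.
Eq.~(\ref{eq:wind}) gives $\Theta_{m1}=-j$ and $\Theta_{lm}=0$ for $l,m>1$.
Hence $w_{lm}=0$ and $\kappa=j$ mod $N$.
The loops with $1,\dots,N$ turns are therefore all inequivalent, although
every product of couplings around a cycle of levels is constant on them.
The loop with $N+1$ turns can be deformed into a single turn without any
coupling passing through zero.

Theorem 1 also settles when the overdetermined equations
$\Theta_{mn}=\Xi_n-\Xi_m$, $\sum_m\Xi_m=0$ for the band-resolved charges of
Ref.~\cite{fernando} can all be satisfied.
This happens exactly when every $w_{lm}$ vanishes, which is not automatic for
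$N\ge3$.
In that case all $\Xi_m$ equal $\kappa/N$ modulo integers.

\paragraph*{Complete characters in degenerate systems ---}
Now let $r=L_m-L_n\ge0$ be arbitrary, and set $\Theta_{nm}=-\Theta_{mn}$.
Dark points have real codimension $2r+2$, so we take $\dim\cM=2r+2$.
Where the pair is regular, $V=T_{mn}(T_{mn}^\dag T_{mn})^{-1/2}$ maps level
$n$ isometrically into level $m$.
Define the gauge covariant one-forms
\bea
\nabla V&=&dV-i\cA_mV+iV\cA_n,\nn\\
\cD&=&iV(\nabla V)^\dag-i(1-VV^\dag)(\nabla V)V^\dag .
\label{eq:D}
\eea
The matrix $\cD$ is a non-Abelian geometric potential.
Let $\cF^{(s)}$ be the curvature of $\cA_m+s\cD$, let
$c(\cF)=\det(1+\cF/2\pi)$, and let $[\,\cdot\,]_p$ denote the part of degree
$p$.
The bulk and boundary forms are
\bea
\cK&=&-\left[c(\cF_n)^{-1}c(\cF_m)\right]_{2r+2},\label{eq:KG}\\
\Gamma&=&\Big[c(\cF_n)^{-1}\!\int_0^1\! ds\,
\partial_x c(\cF^{(s)}\!+x\cD)\big|_{x=0}\Big]_{2r+1},\nn
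\eea
and the character is
\be
\Theta_{mn}=\int_\cM\cK-\int_{\partial\cM}\Gamma .
\label{eq:general}
\ee
For $r=0$ one has $2\pi\Gamma=\Tr\cD=\Delta_{mn}dk$ on the boundary, and
Eq.~(\ref{eq:theta}) is recovered.

\emph{Theorem 2. If the pair is regular on $\partial\cM$, then $\Theta_{mn}$
is an integer, unchanged by deformations that keep it regular there.
It equals minus the signed number of dark points of any generic extension of
$T_{mn}$ from $\partial\cM$ to $\cM$.}

This is a Thom-Porteous formula with boundary, of the kind developed by
Harvey and Lawson \cite{harvey}.
A direct proof for the forms (\ref{eq:KG}) is given in Appendix A.
It also makes the Gauss-Bonnet analogy exact in all even dimensions.
For two levels with $L_n=1$ and $L_m=r+1$, the projector $P_n$ ranges over
$\mathbb{CP}^{r+1}$, and $T_{mn}$ is the tangent vector $v$ itself.
Take a domain $\cM\subset\mathbb{CP}^{r+1}$, with $v$ nonzero and tangent on
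its boundary.
The Poincar\'e-Hopf theorem then gives $\Theta_{nm}=\chi(\cM)$.

A nonzero character thus forces dark points.
The converse is less evident, because the couplings are derivatives of one
Hamiltonian and cannot be prescribed freely.
To state it, fix any set $\cG$ of pairs of levels.
In parts (a) and (b) below, $\cM$ is connected, $v$ vanishes nowhere, and
\be
\dim\cM\le 2|L_m-L_n|+2\quad\mbox{for all }(m,n)\in\cG .
\label{eq:dim}
\ee
A pair is \emph{critical} if equality holds.
All pairs in $\cG$ are assumed regular on $\partial\cM$.

\emph{Theorem 3.
(a) There is a deformation of $H$, fixed on $\partial\cM$, that removes all
dark points of all pairs in $\cG$ if and only if $\Theta_{mn}=0$ for every
critical pair.
It can be chosen to preserve the energies and to make
$\max_\cM\|\delta H\|$ arbitrarily small.}

\emph{(b) Suppose that $\partial\cM$ is non-empty and $v$ is tangent to it.
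By deforming the boundary values as well, one can give the characters of the
critical pairs arbitrary integer values, independently for each unordered
pair, with all pairs in $\cG$ regular on the new boundary.}

\emph{(c) Form a graph on the $N$ levels whose edges are the pairs in $\cG$
with $L_m=L_n$.
Let $\beta$ be its number of independent cycles, and $g$ the greatest common
divisor of the numbers of levels in its connected components.
Loops on which the pairs in $\cG$ are regular are classified, up to
deformation through such loops, by}
\be
\Z^\beta\oplus\Z_g .
\label{eq:class}
\ee

The proof is in Appendix B.
By part (b), the character with the normalization $1/L$ of Ref.~\cite{xu}
takes every value in $\Z/L$, so the trace in Eq.~(\ref{eq:theta}) is needed
to obtain an integer.
By part (c), all loops that are regular for a single pair with $L_m\neq L_n$
are equivalent.
Such a pair has a gauge invariant potential \cite{xu}, but no topological
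invariant on loops.
Part (a) shows that its first obstruction is Eq.~(\ref{eq:general}).

\paragraph*{A quantized pump for the character ---}
We now regard a loop $H(k)$ as the Bloch Hamiltonian of a chain of free
fermions, with $\hbar$ and the lattice constant set to one.
A uniform electric field enters as $H(k+A(t))$.
Initially band $n$ is filled and the other bands are empty.
If $\psi(k,t)$ is the evolved frame, the transported particle number is
\be
Q=\int dt\oint\frac{dk}{2\pi}\Tr\left[\psi^\dag(\partial_kH)\psi\right].
\label{eq:Q}
\ee

Let $(m,n)$ be a regular pair with $L_m=L_n$ and $\epsilon=E_m-E_n>0$.
We call it \emph{isolated} if there is an interval $[\omega_0,\omega_1]$ with
$0<\omega_0<\epsilon(k)<\omega_1$ for all $k$ that has the following property.
For all $k$, all $\omega$ in the interval, $l\in\{m,n\}$ and $l'\neq l$, the
spacing $|E_l-E_{l'}|$ is not an integer multiple of $\omega$, apart from the
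resonance $E_m-E_n=\omega$ itself.
For two bands such an interval exists whenever $\max\epsilon<2\min\epsilon$.
We apply the chirped pulse
\be
A(t)=af(t/\tau)\cos\vartheta(t),\qquad
\frac{d\vartheta}{dt}=\omega(t/\tau),
\label{eq:pulse}
\ee
for $0\le t\le\tau$.
The smooth frequency $\omega(s)$ runs from $\omega_0$ to $\omega_1$ inside
the interval.
The smooth envelope $0\le f\le1$ vanishes near $s=0,1$, and is positive
whenever $\omega(s)$ lies in the range of $\epsilon$.

Consider also a cylinder $\cM$ of Hamiltonians $H(k,u)$, $0\le u\le1$, with
the pair regular and isolated at both ends.
Its boundary is the loop at $u=1$ minus the loop at $u=0$.
The \emph{cycle of $\cM$} has four stages, each of duration $\tau$: raise $u$
from $0$ to $1$, apply a pulse, lower $u$ to $0$, and apply a pulse.
The ramps are fixed smooth functions of $t/\tau$, constant near their ends.

\emph{Theorem 4. Fix a sufficiently small $a>0$ and let $\tau\to\infty$.
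Up to errors $O(\tau^{-p})$ for every $p$, the pulse exchanges bands $n$ and
$m$, and in the transition $n\to m$ it transports}
\be
Q_{n\to m}=-\frac{1}{2\pi}\oint\Delta_{mn}\,dk=-Q_{m\to n}.
\label{eq:Qpulse}
\ee
\emph{To the same accuracy, the cycle of $\cM$ restores the filled band $n$
and transports}
\be
Q=\Theta_{mn}.
\label{eq:Qcycle}
\ee

The proof, given in Appendix C, uses adiabatic Floquet theory
\cite{guerin,nenciu} and makes no rotating-wave approximation.
In particular, there is no correction in powers of $a$.
The appearance of the shift vector for dressed bands is known
\cite{morimoto}, and Floquet bands have been used for pumping
\cite{minguzzi}.
Here every momentum makes the transition exactly once, which removes the
weight present in the shift current.
Eq.~(\ref{eq:Qpulse}) holds as an equality of real numbers, with no integer
ambiguity.

Each term in Eq.~(\ref{eq:theta}) is thus the charge carried by one stage of
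the cycle.
For a disc, $H(k,0)$ is independent of $k$, and the last pulse is replaced by
an on-site rotation that carries no current.
If the three pairs among the levels $1,l,m$ are regular and isolated, the
pulses $1\to m\to l\to1$ transport $w_{lm}$ particles through an undeformed
crystal.
The isolation condition does not restrict which characters can be measured.
Changing the energies at fixed projectors transports no charge, and flat
bands at generic energies are isolated.

\paragraph*{A bound from the hopping range ---}
Theorem 3 places no limit on the characters, but a finite hopping range does
limit their boundary terms.
Let $H(k)=\sum_{|j|\le R}H_je^{ijk}$ have $N$ non-degenerate bands, with all
pairs regular.

\emph{Theorem 5. Whatever the energy gaps and the sizes of the couplings,}
\be
\sum_{m<n}\oint\frac{dk}{2\pi}\,|\Delta_{mn}|
\le\binom N2\big[2(N-1)R-1\big].
\label{eq:bound}
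\ee
\emph{For $N=2$ and every $R\ge1$, the supremum of
$|\oint\Delta_{12}dk|/2\pi$ is exactly $2R-1$.
For every $N$ and $R$, the supremum of
$\sum_{m<n}|\oint\Delta_{mn}dk|/2\pi$ is at least $N(N^2-1)R/6$, which
exceeds one sixth of the bound.}

The proof is in Appendix D.
For a two-band chain, $\Theta$ therefore differs from its Berry flux term by
at most $2R-1$, and the transport (\ref{eq:Qpulse}) obeys the same limit.
Since the flux terms cancel in $w_{lm}$, only finitely many of the classes in
Theorem 1 occur at a given range.
The bound of Tan and Rappe \cite{tan} concerns the weighted shift current and
depends on the gap, whereas Eq.~(\ref{eq:bound}) contains no energy scale.

\paragraph*{Discussion and conclusions---}
The inter-level characters have all three properties listed in the
introduction.
They are integers, they classify loops with regular couplings, and they are
measured by a pump.
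The last two are directly related.
For a pair of equal degeneracy, a deformation between two regular loops can
be freed of dark points exactly when its cycle pumps no charge.

Some limits should be noted.
The perturbation in Theorem 3(a) is small in norm, but its derivatives need
not be small, and it may increase the hopping range.
Theorem 4 concerns clean, non-interacting chains and equal degeneracies, and
we do not give an observable for the characters with $r>0$.
The optimal constant in Theorem 5 remains open for $N\ge3$.

\appendix
\begin{widetext}

\section{Proof of the Quantization for Arbitrary Degeneracies}

Eqs.~(\ref{eq:D})--(\ref{eq:general}) make sense for any two Hermitian
bundles of ranks $L=L_n$ and $L+r$ with unitary connections, and for any
bundle map $T$ between them that is injective on $\partial\cM$.
We prove Theorem 2 in this generality.

Where $T$ is injective, the larger bundle splits into the range of $V$ and
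its orthogonal complement, which has rank $r$.
With $\nabla_m=d-i\cA_m$ and $\nabla_n=d-i\cA_n$, the product rule gives
\be
V\nabla_nV^\dag+(1-VV^\dag)\nabla_m(1-VV^\dag)
=\nabla_m+V(\nabla V)^\dag-(1-VV^\dag)(\nabla V)V^\dag
=\nabla_m-i\cD .
\ee
Thus $\cA_m+\cD$ is the direct sum of a copy of $\cA_n$ and a connection on
the complement, with some curvature $\cF_\perp$.
It follows that $c(\cF^{(1)})=c(\cF_n)c(\cF_\perp)$.
The Chern-Weil transgression formula reads
\be
d\int_0^1ds\,\partial_xc(\cF^{(s)}+x\cD)\big|_{x=0}=c(\cF^{(1)})-c(\cF_m).
\ee
The form $c(\cF_n)^{-1}$ is closed, and $c(\cF_\perp)$ has degree at most
$2r$.
Therefore
\be
d\Gamma=[c(\cF_\perp)]_{2r+2}+\cK=\cK
\label{eq:dG}
\ee
wherever $T$ is injective, on a manifold of any dimension.
By Stokes' theorem, $\Theta=0$ if there are no dark points.
For a deformation of $T$ and of the connections, apply $d\cK=0$ on
$\cM\times[0,1]$ and Eq.~(\ref{eq:dG}) on $\partial\cM\times[0,1]$.
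The changes of the two terms in Eq.~(\ref{eq:general}) cancel, so $\Theta$ is
deformation invariant.

Matrices of rank $L-j$ have real codimension $2j(r+j)$.
A generic extension of $T$, meaning one transverse to these sets, therefore
has finitely many dark points, all of rank $L-1$.
By Eq.~(\ref{eq:dG}), $\Theta$ is the sum of its values on small balls around
them.
On such a ball we trivialize the bundles and deform the connections to zero.
Gaussian elimination gives $T=G_1(1_{L-1}\oplus w)G_2$, where $G_1$ and $G_2$
are invertible and $w$ is a column with $r+1$ complex entries.
Transversality says that $w$ is a local diffeomorphism.
The sign of the dark point is the sign of its Jacobian.
Since the ball is contractible, $G_1$ and $G_2$ can be deformed to the
identity, and $w$ to a linear isometry.
Each dark point thus contributes its sign times a constant depending at most
on $L$ and $r$.

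To find the constant, take the closed manifold $\mathbb{CP}^{r+1}$ with
coordinates $[z_0:\dots:z_{r+1}]$.
Let $T=1_{L-1}\oplus(z_1,\dots,z_{r+1})^T$ map the trivial bundle
$\mathbb{C}^L$ to $\mathbb{C}^{L-1}\oplus\mathcal{O}(1)^{\oplus(r+1)}$.
There is one dark point, of positive sign, and
$\int\cK=-\int c_1(\mathcal{O}(1))^{r+1}=-1$.
The constant is $-1$, which proves Theorem 2.

\section{Proof of the Completeness of the Characters}

Ordered energies form a convex set, so only the projectors matter.
They define a map $P$ from $\cM$ to the flag manifold
$\cX=U(\sum_mL_m)/\prod_mU(L_m)$.
A tangent vector to $\cX$ has the form $\dot P_n=[Z,P_n]$, with a unique
anti-Hermitian $Z$ whose diagonal blocks vanish.
Its blocks $\phi_m^\dag Z\phi_n=T_{mn}$, $m>n$, are therefore free linear
coordinates on the tangent space, as in Ref.~\cite{ahn}.
Let $Y$ be the set of tangent vectors whose blocks have full rank for all
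pairs in $\cG$.
In each tangent space, $Y$ is the complement of a proper complex algebraic
subset.
Hence it is open, dense and path connected, and its convex hull is the whole
space.

\emph{Convex integration.}
We use the following theorem of Gromov (Ref.~\cite{gromov}, and Theorem
18.4.1 of Ref.~\cite{em}).
Consider an open condition on the first derivative of a map between manifolds.
Fix a point, the value of the map there, and the restriction of the
derivative to a hyperplane.
The remaining derivatives form an affine space.
The condition is \emph{ample} if, for all such choices, each path component
of the allowed set has the whole affine space as its convex hull; the allowed
set may be empty.
A \emph{formal solution} is a map together with a continuous field of linear
maps that satisfies the condition in place of the derivative.
The theorem says that every formal solution of an open ample condition is
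homotopic, through formal solutions, to a true solution arbitrarily close to
the given map in the uniform norm.
The homotopy can be kept fixed near a closed set near which the formal
solution is already a true one.

Our condition is $dP(v)\in Y$.
If the hyperplane contains $v$, the allowed set is empty or everything.
Otherwise evaluation on $v$ identifies it affinely with $Y$.
The condition is therefore ample.
Choose a one-form $\alpha$ with $\alpha(v)=1$.
Any field $\xi$ of vectors in $Y$ along $P$ then gives a formal solution
\be
dP+\big(\xi-dP(v)\big)\otimes\alpha .
\label{eq:formal}
\ee
The blocks of $\xi$ can be chosen independently of each other.

\emph{Part (a).}
Necessity follows from Theorem 2.
For sufficiency, take a pair in $\cG$ with $r=L_m-L_n\ge0$.
The injective $L_m\times L_n$ matrices retract onto a complex Stiefel
manifold.
Its homotopy groups vanish through degree $2r$, and $\pi_{2r+1}=\Z$ is
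generated by the sphere $1_{L_n-1}\oplus w$, $|w|=1$ \cite{steenrod}.
We try to extend $T_{mn}$ from a collar of $\partial\cM$ to an injective
bundle map on $\cM$.
If the pair is not critical, then $\dim\cM\le2r+1$ and there is no
obstruction.
If it is critical, the only obstruction lies in
$H^{2r+2}(\cM,\partial\cM;\Z)=\Z$ \cite{steenrod}.
The coefficients are untwisted because the structure group is connected.
Choose a triangulation in which the dark points of a generic extension lie
inside distinct top cells.
By the local form in Appendix A, the obstruction cocycle assigns to each such
cell the sign of its dark point, and zero to the other cells.
The obstruction is thus $-\Theta_{mn}=0$.

Use these extensions as the blocks of $\xi$ for the pairs in $\cG$, and keep
the actual $T_{mn}$ for the other pairs.
Then Eq.~(\ref{eq:formal}) is a formal solution that equals $dP$ near
$\partial\cM$.
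Gromov's theorem deforms $P$ to a true solution, uniformly close to $P$ and
unchanged near the boundary.
Combining it with the original energies proves (a).

\emph{Part (b).}
Here $\partial\cM$ is a closed manifold with the nowhere vanishing tangent
field $v$.
It has dimension $2r+1$ for each critical pair.
Inside a small ball of $\partial\cM$, modify each critical $T_{mn}$ by an
arbitrary multiple of the generator of $\pi_{2r+1}$.
This changes its obstruction to extension over $\cM$ by that multiple, and
defines a field $\xi$ on $\partial\cM$.
Gromov's theorem on $\partial\cM$ gives a homotopy from the formal solution
(\ref{eq:formal}) to a true solution.
Attach the underlying homotopy of maps to $\cM$ as a collar.
The formal solutions supply injective bundle maps throughout the collar, so
it adds no dark points.
By Theorem 2, the characters of the new family are shifted by the chosen
integers, up to a common sign convention for the generator.

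\emph{Part (c).}
Let $\cG_0$ be the edge set of the graph, with an orientation chosen on each
edge.
The manifold $\cX$ is simply connected, so each loop bounds a disc and has a
vector of characters in $\Z^{\cG_0}$.
Changing the disc adds $\delta C$, where $(\delta C)_{mn}=C_n-C_m$ and $C$
lists the first Chern numbers on a sphere.
Their sum vanishes because the total bundle is trivial.
Conversely, rotating one state of level $m$ and one of level $m+1$ as a
spin-$\frac12$ gives $C_m=-C_{m+1}=\pm1$.
Sums of such spheres realize all of
$\Lambda=\{C\in\Z^N:\sum_mC_m=0\}$.
Each loop thus has a deformation invariant in $\Z^{\cG_0}/\delta\Lambda$.

If two loops have the same invariant, we can choose discs for which their
characters agree.
Joining the centers of the discs by a path produces a cylinder with vanishing
characters.
Part (a), with $v=\partial_k$, turns it into a deformation through regular
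loops.
Regular loops exist by part (a) applied to a circle, and every value of the
invariant occurs by part (b) applied to a cylinder, with only one end
modified.

It remains to compute the quotient.
Restriction to a spanning forest maps $\delta\Z^N$ isomorphically onto the
integer vectors on that forest.
Hence $\Z^{\cG_0}=\delta\Z^N\oplus\Z^\beta$.
The kernel of $\delta$ consists of the vectors that are constant on each
component.
The map $C\mapsto\sum_mC_m$ therefore gives
$\delta\Z^N/\delta\Lambda\cong\Z^N/(\Lambda+\ker\delta)\cong\Z_g$, which
proves Eq.~(\ref{eq:class}).

For Theorem 1 the graph is complete, and $(\Theta_{m1},w_{lm})$ are
coordinates on $\Z^{\cG_0}$.
A vector lies in $\delta\Z^N$ exactly when all $w_{lm}=0$.
The equations $\Theta_{m1}=C_1-C_m$ and $\sum_mC_m=0$ then give
$NC_1=\sum_{m>1}\Theta_{m1}$.
They have an integer solution exactly when $\kappa=0$.
Thus Eq.~(\ref{eq:wk}) identifies the quotient with
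$\Z^{(N-1)(N-2)/2}\oplus\Z_N$.

\section{Time Evolution and the Pumped Charge}

Put $s=t/\tau$ and $b=af(s)$.
On square-integrable periodic vector functions of $\vartheta$, with the
normalized inner product $\langle\cdot,\cdot\rangle$, define the Floquet
operator
\be
K(k,s)=-i\omega(s)\partial_\vartheta+H(k+b\cos\vartheta).
\ee
We choose smooth periodic frames $\phi_n(k)$ and $\phi_m(k)$, each with $L$
columns.
All estimates below are uniform in $k$.

\emph{The dressed band.}
At $b=0$ the eigenvalues of $K$ are $E_l+j\omega$, $j\in\Z$.
By the isolation condition and compactness, $E_n$ and $E_m-\omega$ stay a
positive distance from all the others.
Their eigenvectors form the frame $\Phi_0=(\phi_n,e^{-i\vartheta}\phi_m)$.
For small $b$ this group of eigenvalues has a smooth spectral projector
$\Pi_b$, with the orthonormal frame
$\Phi_b=\Pi_b\Phi_0\langle\Phi_0,\Pi_b\Phi_0\rangle^{-1/2}$.
The first-order term of $\Phi_b$ is orthogonal to $\Phi_0$, so
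\be
\langle\Phi_b,K\Phi_b\rangle=\frac{E_n+E_m-\omega}{2}+h+O(b^2),\qquad
h=\begin{pmatrix}-\delta&bB^\dag\\ bB&\delta\end{pmatrix},\qquad
\delta=\frac{\epsilon-\omega}{2},\quad B=-\frac{\epsilon}{2}T_{mn}.
\label{eq:h}
\ee
Here $B=-V|B|$ with $V$ unitary.
Regularity gives $|B|\ge\sigma>0$, so the eigenvalues of $h$ have modulus at
least $(\delta^2+b^2\sigma^2)^{1/2}$.
This is positive, since $f>0$ whenever $\delta=0$.
Define the Hermitian matrix $\theta=\frac12\arg(\delta+ib|B|)$, with
eigenvalues in $[0,\pi/2]$.
Direct multiplication shows that the negative and positive subspaces of $h$
have the respective orthonormal frames
\be
\begin{pmatrix}\cos\theta\\ V\sin\theta\end{pmatrix},\qquad
\begin{pmatrix}-\sin\theta\\ V\cos\theta\end{pmatrix}.
\label{eq:frames}
\ee
These are smooth in $(k,s)$ and periodic in $k$, with $\theta=0$ near $s=0$
and $\theta=\pi/2$ near $s=1$.

For sufficiently small $a$, the remainder in Eq.~(\ref{eq:h}) has norm at
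most $b\sigma/2$.
Turning it on linearly does not close the gap, and has no effect where $b=0$.
Parallel transport along this interpolation carries the first frame in
Eq.~(\ref{eq:frames}) to a smooth orthonormal frame $\Psi_0(\vartheta,k,s)$
of an exact spectral subspace of $K$, separated from the rest by a gap.
Thus $K\Psi_0=\Psi_0\mu_0$ with a Hermitian $L\times L$ matrix $\mu_0$, and
\be
\Psi_0=\phi_n\quad\mbox{near }s=0,\qquad
\Psi_0=e^{-i\vartheta}\phi_mV\quad\mbox{near }s=1 .
\label{eq:ends}
\ee
The second frame likewise connects $e^{-i\vartheta}\phi_mV$ to $-\phi_n$.
From now on $a$ is fixed.

\emph{Adiabatic following.}
We use the standard expansion to all orders in $1/\tau$ \cite{nenciu}.
Seek $\Psi=\sum_{j=0}^p\tau^{-j}\Psi_j$ and $\mu=\sum_{j=0}^p\tau^{-j}\mu_j$
such that
\be
(K-i\tau^{-1}\partial_s)\Psi=\Psi\mu+O(\tau^{-p-1}).
\label{eq:quasi}
\ee
At order $j\ge1$ this requires
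\be
K\Psi_j-\Psi_j\mu_0-\Psi_0\mu_j
=i\partial_s\Psi_{j-1}+\sum_{0<l<j}\Psi_l\mu_{j-l}.
\ee
Impose $\langle\Psi_0,\Psi_j\rangle=0$.
The component along $\Psi_0$ fixes $\mu_j$.
The orthogonal component fixes $\Psi_j$ uniquely, because the spectrum of
$\mu_0$ is separated from the rest of the spectrum of $K$.
This linear problem is invertible on every Sobolev space in $\vartheta$ and
depends smoothly on $(k,s)$.
Hence all $\Psi_j$ are smooth, and the error in Eq.~(\ref{eq:quasi}) is
uniform in $\vartheta$.
By induction, $\Psi_j=0$ near $s=0,1$ for $j\ge1$.

Let $i\partial_tS=\mu S$ with $S(k,0)=1$.
Since $\mu$ is Hermitian up to $O(1/\tau)$, both $S$ and $S^{-1}$ are bounded
for $t\le\tau$, uniformly in $\tau$.
Moreover $W[\det S]=0$ at all times, by continuity from $t=0$.
By Eq.~(\ref{eq:quasi}), $\Psi(\vartheta(t),k,t/\tau)S$ solves the
Schr\"odinger equation up to $O(\tau^{-p-1})$.
Duhamel's formula then shows that the exact solution starting from
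$\phi=\Psi_0|_{s=0}$ ends at
\be
\psi=\tilde\phi\,S+O(\tau^{-p}),\qquad \tilde\phi=\Psi_0|_{s=1},\qquad
W[\det S]=0 .
\label{eq:follow}
\ee
The same argument applies to a ramp, with $\vartheta$ absent and $\Psi_0$ a
smooth frame of the occupied band on the cylinder.
For a sequence of stages, multiply each $\Psi_0$ on the right by a unitary
function of $k$, so that it starts where the previous one ended.
The errors add and the matrices $S$ multiply, so Eq.~(\ref{eq:follow}) holds
for the whole sequence.
The frame $\tilde\phi$ depends on $\tau$ only through a phase independent of
$k$.

\emph{The charge.}
Define $\gamma[\phi]=\frac{i}{2\pi}\oint\Tr\phi^\dag\partial_k\phi\,dk$.
The evolution operator obeys
$iU^\dag\partial_kU=\int dt\,U^\dag(\partial_kH)U$.
Consequently $Q=\gamma[\psi]-\gamma[\phi]$ exactly, and
$\partial_k\psi=O(\tau)$.
Write $\psi=\tilde\phi G+\rho$, with $G=\tilde\phi^\dag\psi$ and
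$\tilde\phi^\dag\rho=0$.
Eq.~(\ref{eq:follow}) gives $\rho=O(\tau^{-p})$ and
$G^\dag G=1+O(\tau^{-2p})$, and it gives $W[\det G]=0$ for large $\tau$.
Using $\tilde\phi^\dag\partial_k\rho=-(\partial_k\tilde\phi)^\dag\rho$, each
term of $\Tr\psi^\dag\partial_k\psi$ that involves $\rho$ contains an
undifferentiated $\rho$ and only one derivative.
Therefore
\be
\Tr\psi^\dag\partial_k\psi=\Tr\tilde\phi^\dag\partial_k\tilde\phi
+\partial_k\ln\det G+O(\tau^{1-p}),\qquad
Q=\gamma[\tilde\phi]-\gamma[\phi]+O(\tau^{1-p}).
\ee
Here $p$ is arbitrary.
For a pulse, Eq.~(\ref{eq:ends}) gives
\be
\gamma[\phi_mV]-\gamma[\phi_n]
=\gamma[\phi_m]-\gamma[\phi_n]-W[\det T_{mn}]
=-\frac1{2\pi}\oint\Delta_{mn}dk,
\ee
and the second frame gives the opposite value.
This proves Eq.~(\ref{eq:Qpulse}).
By Stokes' theorem, the two ramps contribute $\int_\cM\Tr\cF_n/2\pi$ and
$-\int_\cM\Tr\cF_m/2\pi$.
The four contributions add up to Eq.~(\ref{eq:theta}), which proves
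Eq.~(\ref{eq:Qcycle}).

\section{Proof of the Bound from the Hopping Range}

\emph{The upper bound.}
We compare $\Delta_{mn}$ with the speed of a curve on a sphere, and estimate
the length of that curve by counting zeros.
For a given pair, choose the gauge with $T_{mn}>0$ and put
$J=\phi_m\phi_n^\dag$.
Then $J^2=0$ and $\Tr J^\dag\dot J=i\Delta_{mn}$.
The Hermitian matrices $X_{mn}=(J+J^\dag)/\sqrt2$ and
$Y_{mn}=i(J-J^\dag)/\sqrt2$ have unit Hilbert-Schmidt norm, and
$\Tr X_{mn}\dot Y_{mn}=-\Delta_{mn}$.
Hence $|\Delta_{mn}|\le\|\dot Y_{mn}\|_{\rm HS}$.
Crofton's formula says that the length of a curve on a unit sphere is $\pi$
times its mean number of intersections with a uniformly random equator
\cite{edelman}.
Thus
\be
\sum_{m<n}\oint|\Delta_{mn}|dk\le
\pi\Big\langle\sum_{m<n}\#\{k:\Tr BY_{mn}(k)=0\}\Big\rangle_B ,
\label{eq:crofton}
\ee
where $B$ is now averaged over Hermitian matrices of unit norm.

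Put $z=e^{ik}$, let $M(x)$ be the adjugate matrix of $x-H$, and define
\be
q(z,x,y)=\frac{i\Tr B\big[M(x)\dot HM(y)-M(y)\dot HM(x)\big]}{x-y},\qquad
F(z)=\prod_{m<n}q(z,E_m,E_n).
\ee
The numerator is antisymmetric in $x,y$, so $q$ is a symmetric polynomial in
$x,y$, with coefficients that are Laurent polynomials in $z$.
The product $F$ is symmetric in the eigenvalues, and is therefore a Laurent
polynomial in $z$.
For real $k$ we have $M(E_m)=P_m\prod_{l\neq m}(E_m-E_l)$.
By Eq.~(\ref{eq:T}) and regularity, $q(z,E_m,E_n)$ is a nonzero real multiple
of $\Tr BY_{mn}$.
For almost every $B$, then, $F$ does not vanish identically.
Its factors are analytic in $k$, so the count in Eq.~(\ref{eq:crofton}) is at
most the number of zeros of $F$ with multiplicity.

As a polynomial, $q$ is homogeneous of degree $2N-3$ in $(x,y,H)$ and linear
in $\dot H$.
It vanishes if $\dot H$ is replaced by $H$, since $H$, $M(x)$ and $M(y)$
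commute.
We may therefore replace $\dot H$ by $\dot H-iRH$, which is $O(|z|^{R-1})$ as
$z\to\infty$.
The matrix $H$ and its eigenvalues are $O(|z|^R)$, so each factor of $F$ is
$O(|z|^{2(N-1)R-1})$.
Using $\dot H+iRH$ gives the same bound in $1/|z|$ as $z\to0$.
Hence $F$ has at most $2\binom N2[2(N-1)R-1]$ nonzero roots.
Inserting this in Eq.~(\ref{eq:crofton}) proves Eq.~(\ref{eq:bound}).

\emph{Optimality for two bands.}
Take
\be
H=\sigma_x\,{\rm Re}\,\zeta+\sigma_y\,{\rm Im}\,\zeta+\nu\sigma_z,\qquad
\zeta=e^{-i(R-1)k}+\alpha e^{iRk},\qquad \frac{R-1}{R}<\alpha<1,\quad\nu>0 .
\ee
The first term dominates in $\zeta$ and the second dominates in $\dot\zeta$.
Thus $W[\zeta]=1-R$ and $W[\dot\zeta]=R$.
The loop is regular for every $\nu>0$, since $\dot\zeta\neq0$.
With $\cos\theta=\nu/\sqrt{\nu^2+|\zeta|^2}$ and $\varphi=\arg\zeta$, use the
frames $\phi_+=(\cos\frac\theta2,e^{i\varphi}\sin\frac\theta2)^T$ and
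$\phi_-=(-e^{-i\varphi}\sin\frac\theta2,\cos\frac\theta2)^T$.
As $\nu\to\infty$, $T_{+-}=-\dot\zeta^*/2\nu+O(\nu^{-2})$.
By continuity, $W[T_{+-}]=-R$ for all $\nu>0$.
Therefore
\be
\frac1{2\pi}\oint\Delta_{+-}dk=\frac1{2\pi}\oint(1-\cos\theta)\,d\varphi-R
\;\longrightarrow\;W[\zeta]-R=-(2R-1)\qquad(\nu\to0^+).
\ee

\emph{A lower bound for $N$ bands.}
Let $X={\rm diag}(1,\dots,N)$.
Let $h$ be tridiagonal, with distinct diagonal entries $e_l$ and a small real
entry $u$ on the neighboring diagonals.
Then $H=e^{-iRkX}he^{iRkX}$ has range $R$.
Label the real normalized eigenvectors $\eta_m$ of $h$ so that $\eta_m$ tends
to the $m$th basis vector as $u\to0$.
In the frames $e^{-iRkX}\eta_m$, the couplings $T_{mn}=-iR\,\eta_m^TX\eta_n$
are constant.
For $m>n$, the leading order of perturbation theory gives
\be
(E_m-E_n)\,\eta_m^TX\eta_n=\eta_m^T[h,X]\eta_n
=-u^{m-n}\sum_{l=n}^{m-1}\ \prod_{n<j\le l}\frac1{e_n-e_j}
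\prod_{l<j<m}\frac1{e_m-e_j}+O(u^{m-n+1}).
\ee
The sum is a nonzero rational function of the $e_j$, since all its terms are
positive when $e_n$ and $e_m$ exceed the other entries.
For generic $e_j$ and small $u\neq0$, all pairs are therefore regular.
Finally,
$\Delta_{mn}=R(\eta_n^TX\eta_n-\eta_m^TX\eta_m)\to R(n-m)$ as $u\to0$, and
$\sum_{m<n}(n-m)=N(N^2-1)/6$.
The right side of Eq.~(\ref{eq:bound}) is less than $N(N-1)^2R$, which
completes the proof of Theorem 5.

\end{widetext}

\begin{thebibliography}{99}
\bibitem{berry} M. V. Berry, Proc. R. Soc. London A {\bf 392}, 45 (1984).
\bibitem{wilczek} F. Wilczek and A. Zee, Phys. Rev. Lett. {\bf 52}, 2111 (1984).
\bibitem{king} R. D. King-Smith and D. Vanderbilt, Phys. Rev. B {\bf 47}, 1651 (1993).
\bibitem{thouless} D. J. Thouless, Phys. Rev. B {\bf 27}, 6083 (1983).
\bibitem{xu} C. Xu, J. Wu, and C. Wu, \emph{A Quantized Inter-level Character in Quantum Systems}, arXiv:1712.00082.
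\bibitem{qgp} J.-D. Wu, M.-S. Zhao, J.-L. Chen, and Y.-D. Zhang, Phys. Rev. A {\bf 77}, 062114 (2008).
\bibitem{fernando} T. Fernando and T. Cao, \emph{A Quantized Interband Topological Index in Two-Dimensional Systems}, arXiv:2307.16893.
\bibitem{wang} H. Wang and K. Chang, \emph{Geodesic Nature and Quantization of Shift Vector}, arXiv:2405.13355.
\bibitem{sipe} J. E. Sipe and A. I. Shkrebtii, Phys. Rev. B {\bf 61}, 5337 (2000).
\bibitem{fregoso} B. M. Fregoso, T. Morimoto, and J. E. Moore, \emph{Quantitative relationship between polarization differences and the zone-averaged shift photocurrent}, arXiv:1701.00172.
\bibitem{alex} A. Alexandradinata, \emph{Quantization of intra- and inter-band Berry phases in the shift current}, arXiv:2203.11225.
\bibitem{mera} B. Mera and T. Ozawa, \emph{Singular connection approach to topological phases and resonant optical responses}, arXiv:2210.06844.
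\bibitem{hwang} Y. Hwang, H. Davenport, and F. Schindler, \emph{Chern Numbers from Symmetry-Enforced Zeros and Dispersion Shifts}, arXiv:2611.25028.
\bibitem{zhu} P. Zhu and A. Alexandradinata, Phys. Rev. B {\bf 110}, 115108 (2024).
\bibitem{castro} M. Castro Schnaidt, F. Perez Riffo, J. M. Florez, and E. Suarez Morell, \emph{Exact vortex decomposition of the shift current}, arXiv:2610.06449.
\bibitem{porteous} I. R. Porteous, \emph{Simple singularities of maps}, in Lecture Notes in Mathematics, Vol. 192 (Springer, 1971).
\bibitem{harvey} R. Harvey and H. B. Lawson, Jr., \emph{Geometric residue theorems}, Amer. J. Math. {\bf 117}, 829 (1995).
\bibitem{gromov} M. Gromov, \emph{Partial Differential Relations} (Springer, 1986), Sec. 2.4.
\bibitem{em} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-Principle} (American Mathematical Society, 2002).
\bibitem{smale} S. Smale, Trans. Amer. Math. Soc. {\bf 87}, 492 (1958).
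\bibitem{whitney} H. Whitney, Compositio Math. {\bf 4}, 276 (1937).
\bibitem{guerin} S. Gu\'erin and H. R. Jauslin, Adv. Chem. Phys. {\bf 125}, 147 (2003).
\bibitem{nenciu} G. Nenciu, Commun. Math. Phys. {\bf 152}, 479 (1993).
\bibitem{morimoto} T. Morimoto and N. Nagaosa, Sci. Adv. {\bf 2}, e1501524 (2016).
\bibitem{minguzzi} J. Minguzzi \emph{et al.}, \emph{Topological pumping in a Floquet-Bloch band}, arXiv:2112.12788.
\bibitem{tan} L. Z. Tan and A. M. Rappe, Phys. Rev. B {\bf 100}, 085102 (2019).
\bibitem{ahn} J. Ahn, G.-Y. Guo, N. Nagaosa, and A. Vishwanath, Nat. Phys. {\bf 18}, 290 (2022).
\bibitem{steenrod} N. Steenrod, \emph{The Topology of Fibre Bundles} (Princeton University Press, 1951), Sec. 25 and Part III.
\bibitem{edelman} A. Edelman and E. Kostlan, Bull. Amer. Math. Soc. {\bf 32}, 1 (1995).
\end{thebibliography}

\end{document}
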